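\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Stochastic wave equation]{Exact small ball asymptotics for the nonlinear stochastic wave equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic wave equation
\[
\partial_t^2u=\partial_x^2u+b(u)+\sigma(u)\dot W
\]
on the line, where $\dot W$ is white in time and, in space, is either white ($\beta=1$) or has covariance $|x-y|^{-\beta}$ with $0<\beta<1$. We find the exact logarithmic asymptotics of the probability that $u$ stays within $\eps$ of a smooth function $g$ on a domain of determinacy. The rate is the integral of $|\sigma(g)/2|^{4/(3-\beta)}$ times a function of $\eps$ that depends only on the noise. For white noise this function has order $\eps^{-2}\log^3(1/\eps)$, and we show that this order persists for every bounded nondegenerate predictable noise coefficient. For $\beta<1$ it is asymptotic to a constant multiple of $\eps^{-4/(3-\beta)}$.
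\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta\in(0,1]$ and consider the stochastic wave equation
\begin{equation}\label{SWE}
\begin{cases}
\partial_t^2u=\partial_x^2u+b(u)+\sigma(u)\dot W,& t>0,\ x\in\R,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x),&x\in\R.
\end{cases}
\end{equation}
Here $\dot W$ is a centered Gaussian noise with covariance $\delta_0(t-t')f_\beta(x-x')$, where $f_\beta(x)=|x|^{-\beta}$ for $\beta<1$ and $f_1=\delta_0$. For $z=(t,x)$, let
\[
\cC(z)=\{(r,y):0\le r\le t,\ |y-x|\le t-r\}
\]
be the backward light cone. If $b$ and $\sigma$ are Lipschitz, then \eqref{SWE} has a unique continuous mild solution \cite{Walsh,CN,Dalang}, which satisfies
\begin{equation}\label{mild}
u(z)=I_0(z)+\frac12\int_{\cC(z)}b(u)\,\d r\,\d y+\frac12\int_{\cC(z)}\sigma(u)\,\d W.
\end{equation}
The function $I_0$ is the free wave with data $(u_0,u_1)$.

The small ball problem asks how unlikely it is for $u$ to remain uniformly close to a given function; see \cite{LS} for the Gaussian theory. When $\beta=1$, $b=0$ and $\sigma$ is constant, $u$ is essentially a rotated Brownian sheet. Bass \cite{Bass} bounded the small ball probability of the sheet from below, and Talagrand \cite{Tal} proved that its logarithm has order $\eps^{-2}\log^3(1/\eps)$. Martin \cite{Martin} carried Talagrand's approach over to the wave equation with a nonlinear drift and a \emph{deterministic} noise coefficient.

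For coefficients that depend on the solution, the existing work concerns the heat equation. Athreya, Joseph and Mueller \cite{AJM} obtained small ball bounds and a quantitative support theorem, with matching exponents when $\sigma$ has a small Lipschitz constant. H\"older seminorms are treated in \cite{FJK} and colored noise in \cite{Chen1,Chen2}. Matching bounds for a linear heat equation with colored noise are proved in \cite{HL}. The nonlinear arguments freeze $\sigma$ on short time intervals. This is ill suited to \eqref{SWE}, because Talagrand's logarithm comes from characteristic rectangles of all aspect ratios, including long thin ones that cross many such intervals. As far as we know, the sharp rate for \eqref{SWE} with multiplicative noise has remained open. For $\beta<1$ we know of no sharp rate even in the linear case, whose local nondeterminism and modulus of continuity were found in \cite{LX}.

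We solve this problem for all $\beta\in(0,1]$, with no restriction on the size of the Lipschitz constant.

\subsection{Main results}

Fix $T>0$ and let $\Delta=\cC(T,0)$, a triangle of area $T^2$. Write $\|v\|_\Delta=\sup_\Delta|v|$. Put
\[
Q=\frac4{3-\beta},\qquad H=\frac{2-\beta}2,\qquad
\Phi(\eps)=\begin{cases}\eps^{-Q}&\text{if }\beta<1,\\ \eps^{-2}\log^3(1/\eps)&\text{if }\beta=1.\end{cases}
\]
In the characteristic coordinates $\xi=(t+x)/\sqrt2$, $\zeta=(t-x)/\sqrt2$, define
\begin{equation}\label{Psi}
\Psi(\eps)=-\log\P\Big\{\sup_{0\le\xi,\zeta\le1}\big|W([0,\xi]\times[0,\zeta])\big|\le\eps\Big\}.
\end{equation}
For $\beta=1$ this is the small ball function of the standard Brownian sheet. Our main theorem expresses the rate for the nonlinear equation in terms of $\Psi$.

\begin{theorem}[Exact rate]\label{thm:main}
Let $b,\sigma$ be Lipschitz and let $g\in C^3(\R^2)$ satisfy $\sigma(g(z))\ne0$ for all $z\in\Delta$. Let $u$ solve \eqref{SWE} with $u_0=g(0,\cdot)$ and $u_1=\partial_tg(0,\cdot)$. Then
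\[
\lim_{\eps\to0^+}\frac{-\log\P\{\|u-g\|_\Delta\le\eps\}}{\Psi(\eps)}=\int_\Delta\Big|\frac{\sigma(g(z))}2\Big|^Q\,\d z.
\]
\end{theorem}

By Talagrand's theorem, $\Psi\asymp\Phi$ when $\beta=1$. The next result identifies $\Psi$ for colored noise.

\begin{theorem}[Small ball constant]\label{thm:const}
If $0<\beta<1$, then $\kappa_\beta=\lim_{\eps\to0^+}\eps^Q\Psi(\eps)$ exists and lies in $(0,\infty)$.
\end{theorem}

The H\"older index of the solution is $H$, so a strongly locally nondeterministic field of the same regularity would have small ball exponent $2/H$. The true exponent $Q$ is strictly smaller. It reflects the size of the noise in a small square rather than the size of the increments of $u$.

For white noise, the order of magnitude requires no continuity of the coefficient.

\begin{theorem}[Rough coefficients]\label{thm:rough}
Let $\beta=1$. Let $\mathsf a,\mathsf d$ be predictable random fields on $\Delta$ such that $\mathsf d$ is bounded and $\lambda\le|\mathsf a|\le\Lambda$ for constants $0<\lambda\le\Lambda$. Let $u$ be the continuous version of
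\[
u(z)=\frac12\int_{\cC(z)}\mathsf d\,\d r\,\d y+\frac12\int_{\cC(z)}\mathsf a\,\d W.
\]
Then, as $\eps\to0^+$, all limit points of $-\log\P\{\|u\|_\Delta\le\eps\}/\Psi(\eps)$ lie in the interval $[T^2\lambda^4/(4\Lambda^2),\,T^2\Lambda^4/(4\lambda^2)]$.
\end{theorem}

The rectangle $[0,T]\times[-L,L]$ contains $\cC(T\wedge L,0)$ and is contained in $\cC(T+L,0)$. Taking $g=0$ in Theorem \ref{thm:main} therefore gives the following.

\begin{corollary}
Let $b,\sigma$ be Lipschitz with $\sigma(0)\ne0$, and let $u_0=u_1=0$. For all $T,L>0$ there are $K_1,K_2>0$ such that, for all small $\eps$,
\[
e^{-K_1\Phi(\eps)}\le\P\Big\{\sup_{0\le t\le T,\,|x|\le L}|u(t,x)|\le\eps\Big\}\le e^{-K_2\Phi(\eps)}.
\]
If $\beta<1$, then also
\[
\lim_{\eps\to0^+}\eps^Q\log\P\{\|u\|_\Delta\le\eps\}=-\kappa_\beta T^2|\sigma(0)/2|^Q.
\]
\end{corollary}

The proofs have two parts. For Gaussian solutions, we show that the small ball function is asymptotically additive over characteristic squares, because making the field small on finitely many characteristic lines has negligible cost. We then compare the nonlinear solution with a Gaussian one on the whole triangle at once, by a martingale argument whose constants do not depend on the number of points observed. For colored noise this requires $\sigma(u)/\sigma(g)$ to be close to $1$ as a multiplier on a Sobolev space. That step uses the spatial dimension, and we make no claim about dimensions two and three.

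Section \ref{s:pre} collects preliminaries. Section \ref{s:lin} treats the linear equation and proves Theorem \ref{thm:const}. Section \ref{s:comp} contains the comparison argument, and Section \ref{s:proofs} proves Theorems \ref{thm:main} and \ref{thm:rough}.

\subsection{Notation}
The letters $c,C$ denote positive constants that may change between occurrences, and $f\asymp g$ means $cg\le f\le Cg$. We write $\|\cdot\|$ for the supremum norm and $[\,\cdot\,]_\gamma$ for the H\"older seminorm of order $\gamma$. The letter $G$ denotes a standard normal variable or vector. Symmetric matrices and covariance functions are ordered as quadratic forms. A \emph{null rectangle} is a closed rectangle whose sides are parallel to the $\xi$ and $\zeta$ axes, and $|R|$ is its area.

\section{Preliminaries}\label{s:pre}

\subsection{Gaussian inequalities}
Let $X,Y$ be centered Gaussian vectors in a separable Banach space, and let $A,A'$ be closed symmetric convex sets. We use the following results.
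\begin{enumerate}
\item[(G1)] (Anderson \cite{And}.) If the covariance of $X$ dominates that of $Y$, then $\P\{X\in A\}\le\P\{Y\in A\}$.
\item[(G2)] (Royen \cite{Roy}.) $\P\{X\in A\cap A'\}\ge\P\{X\in A\}\P\{X\in A'\}$.
\item[(G3)] (Pr\'ekopa \cite{Pre}.) Marginals of log-concave functions are log-concave. In particular, $\Psi$ is convex.
\item[(G4)] (Talagrand \cite{Tal}.) If $\beta=1$, then $\Psi\asymp\Phi$ on $(0,1/2]$.
\end{enumerate}

\subsection{Gaussian noise and stochastic integrals}
Put $s=(1-\beta)/2\in[0,1/2)$ and
\[
\|\varphi\|_\cH^2=\iint\varphi(x)f_\beta(x-y)\varphi(y)\,\d x\,\d y=c_\beta\int|\widehat\varphi(k)|^2|k|^{-2s}\,\d k.
\]
Up to a constant, the dual norm under the $L^2$ pairing is given by $\|\psi\|_*^2=\int|\widehat\psi(k)|^2|k|^{2s}\,\d k$. For a bounded predictable field $\mathsf a$ with bounded support, the Walsh integral of $\mathsf a$ up to time $t$ is a continuous martingale with quadratic variation $\int_0^t\|\mathsf a(r,\cdot)\|_\cH^2\,\d r$. For deterministic $h$ we write $W(h)=\int h\,\d W$.

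If $|\varphi|\le1$ is supported in an interval of length $\ell$, then $\|\varphi\|_\cH^2\le C\ell^{2-\beta}$. This has two consequences. First, if $|h|\le1$ is supported in a null rectangle with sides $\ell\le\ell'$, then
\begin{equation}\label{var}
\E[W(h)^2]\le C\ell'\ell^{2-\beta}.
\end{equation}
Second, each time section of the symmetric difference of $\cC(z)$ and $\cC(z')$ consists of at most two intervals of length $O(|z-z'|)$. Thus, for bounded predictable $\mathsf a,\mathsf d$ on $\Delta$, the field $X(z)=\int_{\cC(z)}\mathsf d+\int_{\cC(z)}\mathsf a\,\d W$ has sub-Gaussian increments of size $|z-z'|^H$. By the usual chaining argument it has a continuous version, and for $0<\gamma<H$,
\begin{equation}\label{tail}
\P\{[X]_\gamma\ge L\}\le Ce^{-cL^2}\qquad(L>0).
\end{equation}
The constants depend on $\mathsf a,\mathsf d$ only through their bounds. Since the solution of \eqref{SWE} has locally bounded moments of all orders, the same estimate of the sections and Kolmogorov's theorem show that it is H\"older continuous on $\Delta$ of every order less than $H$.

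\begin{lemma}\label{lem:mult}
Let $s<\gamma\le1$ and $s/\gamma<\theta<1$. Let $a$ be a function on an interval $I\subset[-T,T]$ with $\|a\|\le\eta$ and $[a]_\gamma\le L$. Put $M=\eta+\eta^{1-\theta}L^\theta$. Then every bounded measurable $\varphi$ supported in $I$ satisfies
\[
\|a\varphi\|_\cH+\Big|\int a\varphi\Big|\le CM\|\varphi\|_\cH,
\]
where $C$ depends only on $\beta,\gamma,\theta,T$.
\end{lemma}

\begin{proof}
The case $\beta=1$ is immediate, so assume $s>0$. Extend $a$ by constants beyond the endpoints of $I$, and multiply it by a fixed Lipschitz cutoff that equals $1$ on $[-T,T]$. The extension has support in a fixed interval and satisfies $[a]_{\theta\gamma}\le(2\eta)^{1-\theta}(L+C\eta)^\theta\le CM$. Since $\theta\gamma>s$,
\[
m(y):=\int\frac{|a(x)-a(y)|^2}{|x-y|^{1+2s}}\,\d x\le CM^2(1+|y|)^{-1-2s}.
\]
Recall that $\|\psi\|_*^2$ is a constant multiple of $\iint|\psi(x)-\psi(y)|^2|x-y|^{-1-2s}\,\d x\,\d y$. It follows that $\|a\|_*\le CM$. By H\"older's inequality and the Sobolev inequality $\|\psi\|_{L^{2/(1-2s)}}\le C\|\psi\|_*$, we also have
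\[
\|a\psi\|_*^2\le2\eta^2\|\psi\|_*^2+C\int m\psi^2\le CM^2\|\psi\|_*^2.
\]
Both assertions follow by duality.
\end{proof}

\subsection{The linear equation in characteristic coordinates}
In Gaussian statements we let the noise be defined for all $t\in\R$. Write $z'\preceq z$ if both characteristic coordinates of $z'$ are at most those of $z$. For a bounded Borel function $w$ with compact support, define
\[
Z_w(z)=\int_{\{z'\preceq z\}}w\,\d W,\qquad\Psi_w(\eps)=-\log\P\{\|Z_w\|\le\eps\},
\]
where the supremum is over $\R^2$. If $w$ is supported in a null rectangle, or in $\Delta$, then the supremum may be restricted to that set. In the latter case $Z_w(z)=\int_{\cC(z)}w\,\d W$ on $\Delta$.

Let $D$ be the null square $0\le\xi,\zeta\le1$, so that $\Psi=\Psi_{\1_D}$. The noise is stationary, and dilating space and time by $\ell$ multiplies $W$ by $\ell^{(3-\beta)/2}=\ell^{2/Q}$ in law. Hence a null square $R$ of side $\ell$ satisfies
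\begin{equation}\label{scale}
\Psi_{\1_R}(\eps)=\Psi(\eps\ell^{-2/Q}).
\end{equation}
Finally, $1/H<Q$ when $\beta<1$, and $1/H=Q=2$ when $\beta=1$. In all cases,
\begin{equation}\label{negl}
\eps^{-1/H}=o(\Phi(\eps))\qquad\text{as }\eps\to0^+.
\end{equation}

\section{The linear equation}\label{s:lin}

\subsection{The order of magnitude}
We bound the probabilities from below by the classical method of Schauder expansions; compare \cite{Bass,Stolz}.

\begin{lemma}\label{lem:low}
Let $w$ be a bounded Borel function with compact support.
\begin{enumerate}
\item[(a)] If $|w|\le1$ and $w$ is supported in a null square of side $\ell$, then $\Psi_w(\eps)\le C\Phi(\eps\ell^{-2/Q})$ whenever $\eps\ell^{-2/Q}\le1/2$. Here $C$ depends only on $\beta$.
\item[(b)] For every characteristic line $\mathcal L$ and every $\eps\le1$,
\[
-\log\P\Big\{\sup_{\mathcal L}|Z_w|\le\eps\Big\}\le C\eps^{-1/H}.
\]
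Here $C$ depends only on $\beta$, $\|w\|$ and the diameter of the support of $w$.
\item[(c)] If $f_\beta$ is replaced by a bounded continuous covariance function, then $\Psi_w(\eps)=O(\eps^{-4/3})$ as $\eps\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume that $|w|\le1$ and that $w$ is supported in $D$. Let $\mathcal B_0=\{\1_{[0,1]}\}$. For $j\ge1$, let $\mathcal B_j$ consist of the Haar functions with values $\pm1$ on dyadic intervals of length $2^{1-j}$. The coefficients of $Z_w$ in the tensor Schauder basis are $W(w\,h\otimes h')$ with $h\in\mathcal B_j$, $h'\in\mathcal B_k$. The basis functions of a given level $(j,k)$ are bounded by $1$ and have essentially disjoint supports. Therefore
\[
\|Z_w\|\le\sum_{j,k\ge0}\ \max_{h\in\mathcal B_j,\,h'\in\mathcal B_k}|W(w\,h\otimes h')|.
\]
Put $n=j+k$ and $m=|j-k|$. There are at most $2^n$ coefficients at level $(j,k)$. By \eqref{var}, each has standard deviation at most $C_02^{-n/Q-m(1-\beta)/4}$.

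Fix an integer $n_0\ge1$. Require each coefficient to be at most this bound multiplied by
\[
r_{n,m}=2^{(n-n_0)/Q-|n-n_0|/(2Q)+m(1-\beta)/8}.
\]
On the resulting event $E$,
\[
\|Z_w\|\le C2^{-n_0/Q}\sum_{0\le m\le n}2^{-|n-n_0|/(2Q)-m(1-\beta)/8}\le
\begin{cases}C2^{-n_0/Q},&\beta<1,\\ Cn_02^{-n_0/2},&\beta=1.\end{cases}
\]
Let $\chi(r)=-\log\P\{|G|\le r\}$. Then $\chi(r)\le C\log(e/r)$ for $r\le1$, and $\chi(r)\le Ce^{-r^2/2}$ for $r\ge1$. By (G2),
\[
-\log\P(E)\le2\sum_{0\le m\le n}2^n\chi(r_{n,m}).
\]
If $\beta<1$, then $\sum_m\chi(r_{n,m})$ is at most $C(1+n_0-n)^2$ for $n\le n_0$, and at most $C\exp(-\frac122^{(n-n_0)/Q})$ for $n>n_0$. Thus $-\log\P(E)\le C2^{n_0}$. If $\beta=1$, then $r_{n,m}$ does not depend on $m$, and the sum is at most $Cn_02^{n_0}$. Choosing the least $n_0$ for which the bound on $\|Z_w\|$ is at most $\eps$ proves (a).

This argument uses only \eqref{var}, and is also valid for $\beta=0$. A bounded covariance satisfies \eqref{var} with $\beta=0$, which proves (c).

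For (b), expand the restriction of $Z_w$ to $\mathcal L$ in the one-variable Schauder basis. Level $j$ has at most $2^j$ coefficients, with standard deviations at most $C_02^{-jH}$ by \eqref{var}. Require them to be at most $C_02^{-n_0H-|j-n_0|H/2}$. The supremum is then at most $C2^{-n_0H}$, and (G2) shows that this event has probability at least $\exp(-C2^{n_0})$. Choose $n_0$ as before.
\end{proof}

For the converse we need a lower bound on a covariance matrix. We use the duality technique of \cite[Proposition 5.1]{HL}: pair with rescaled bump functions, apply Cauchy--Schwarz, and bound the fractional norm by interpolation between integer orders.

\begin{proposition}\label{prop:order}
For every $\beta\in(0,1]$, we have $\Psi\asymp\Phi$ on $(0,1/2]$.
\end{proposition}

\begin{proof}
By (G4) and Lemma \ref{lem:low}(a), it remains to prove $\Psi(\eps)\ge c\eps^{-Q}$ for $\beta<1$. Fix a nonzero smooth function $\psi$ supported in the interior of $D$. Divide $D$ into $n^2$ equal null squares, and let $\psi_1,\dots,\psi_{n^2}$ be the copies of $\psi$ dilated and translated into these squares. By the stochastic Fubini theorem, $W(\psi_i)=\int_DZ_{\1_D}\,\partial_\xi\partial_\zeta\psi_i$. The $L^1$ norm of $\partial_\xi\partial_\zeta\psi_i$ does not depend on $n$, so
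\[
|W(\psi_i)|\le C\|Z_{\1_D}\|.
\]

Let $h=\sum_ip_i\psi_i$ with $p\in\R^{n^2}$. As the supports are disjoint, $\|h\|_{L^2}^2=cn^{-2}|p|^2$ and $\|\partial_xh\|_{L^2}^2\le C|p|^2$. H\"older's inequality in the Fourier variable gives
\[
\int\|h(t,\cdot)\|_*^2\,\d t\le C\|h\|_{L^2}^{2-2s}\|\partial_xh\|_{L^2}^{2s}\le Cn^{2s-2}|p|^2.
\]
By duality and Cauchy--Schwarz,
\[
\|h\|_{L^2}^4\le C\,\E[W(h)^2]\int\|h(t,\cdot)\|_*^2\,\d t.
\]
Hence $\E[W(h)^2]\ge cn^{-2-2s}|p|^2=cn^{-4/Q}|p|^2$. So the covariance of $(W(\psi_i))_i$ dominates $cn^{-4/Q}$ times the identity, and (G1) yields
\[
e^{-\Psi(\eps)}\le\P\{|G|\le C\eps n^{2/Q}\}^{n^2}.
\]
Take $n=\lfloor\eps^{-Q/2}\rfloor$.
\end{proof}

By convexity, $\Psi((1-\delta)\eps)\le\Psi(\eps)+2\delta(\Psi(\eps/2)-\Psi(\eps))$ for $\delta\le1/2$. Proposition \ref{prop:order} therefore gives
\begin{equation}\label{lip}
\Psi((1-\delta)\eps)\le(1+C\delta)\Psi(\eps),\qquad0<\delta,\eps\le1/2.
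\end{equation}

\subsection{Cutting along characteristics}

\begin{lemma}\label{lem:glue}
Let $w$ be a bounded Borel function with compact support, let $\mathcal R$ be a family of $n$ null rectangles, and let $\delta,\eps\in(0,1)$. Then
\begin{equation}\label{glue1}
-\log\P\Big\{\max_{R\in\mathcal R}\|Z_{w\1_R}\|\le(1+3\delta)\eps\Big\}\le\Psi_w(\eps)+Cn(\delta\eps)^{-1/H}.
\end{equation}
If the union of $\mathcal R$ is a null rectangle containing the support of $w$, then also
\begin{equation}\label{glue2}
\Psi_w((1+3\delta)\eps)\le\sum_{R\in\mathcal R}\Psi_{w\1_R}(\eps)+Cn(\delta\eps)^{-1/H}.
\end{equation}
The constant $C$ has the same dependence as in Lemma \ref{lem:low}(b).
\end{lemma}

\begin{proof}
Let $E$ be the event that $|Z_w|\le\delta\eps$ on every line containing a side of a member of $\mathcal R$. By (G2) and Lemma \ref{lem:low}(b), $-\log\P(E)\le Cn(\delta\eps)^{-1/H}$. If $R$ has lowest corner $(\xi_0,\zeta_0)$, then for $(\xi,\zeta)\in R$,
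\[
Z_{w\1_R}(\xi,\zeta)=Z_w(\xi,\zeta)-Z_w(\xi_0,\zeta)-Z_w(\xi,\zeta_0)+Z_w(\xi_0,\zeta_0).
\]
On $E$ we thus have $|Z_w-Z_{w\1_R}|\le3\delta\eps$ throughout $R$. To obtain \eqref{glue1}, intersect $E$ with $\{\|Z_w\|\le\eps\}$ and apply (G2). To obtain \eqref{glue2}, intersect $E$ with all the events $\{\|Z_{w\1_R}\|\le\eps\}$ and apply (G2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:const}}

We use approximate subadditivity, as was done for fractional Brownian motion in \cite{LL,Shao}.

\begin{proof}
Let $\beta<1$ and put $p(L)=L^{-2}\Psi(L^{-2/Q})$. By Proposition \ref{prop:order}, $p$ is bounded above and away from zero for large $L$. Divide $D$ into $m^2$ equal squares and apply \eqref{glue2} with $w=\1_D$ and $\eps=(mL)^{-2/Q}$. Using \eqref{scale} and \eqref{lip}, we obtain for small $\delta$ and large $L$
\[
p(mL)\le p(L)+C\delta+C\delta^{-1/H}L^{-2}(mL)^{2/(HQ)}.
\]
Since $HQ>1$, there is a fixed $\alpha>0$ such that the choice $\delta=L^{-4\alpha}$ gives
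\[
p(mL)\le p(L)+CL^{-4\alpha}\qquad\text{for all integers }1\le m\le L^{4\alpha}.
\]
If $L^{1+2\alpha}\le L'\le L^{1+3\alpha}$, take $m=\lceil L'/L\rceil$. Monotonicity of $\Psi$ yields
\[
p(L')\le(mL/L')^2p(mL)\le p(L)+CL^{-2\alpha}.
\]
We iterate this inequality $k$ times. Whenever $\log L'/\log L$ belongs to the interval $[(1+2\alpha)^k,(1+3\alpha)^k]$, we get
\[
p(L')\le p(L)+C\sum_{j\ge0}L^{-2\alpha(1+2\alpha)^j}.
\]
The union of these intervals over $k$ contains a half-line, and the last sum tends to zero as $L\to\infty$. Hence $\limsup p\le\liminf p$, which proves the theorem.
\end{proof}

\subsection{Deterministic coefficients}
We first observe that, for every $\beta\in(0,1]$ and every $r>0$,
\begin{equation}\label{rv}
\lim_{\eps\to0^+}\Psi(r\eps)/\Psi(\eps)=r^{-Q}.
\end{equation}
For $\beta<1$ this follows from Theorem \ref{thm:const}. For $\beta=1$, divide $D$ into $m^2$ equal squares $R$. The fields $Z_{\1_R}$ are independent, so Lemma \ref{lem:glue} and \eqref{scale} give, for fixed $m$ and $\delta$,
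\begin{align*}
m^2\Psi(m(1+3\delta)\eps)&\le\Psi(\eps)+O(\eps^{-2}),\\
\Psi((1+3\delta)\eps)&\le m^2\Psi(m\eps)+O(\eps^{-2}).
\end{align*}
By \eqref{negl} and \eqref{lip}, this proves \eqref{rv} for integer $r$, and hence for rational $r$. Monotonicity gives the general case.

\begin{proposition}\label{prop:weight}
Let $w$ be Lipschitz and nonvanishing on $\Delta$, and zero outside $\Delta$. Then
\[
\lim_{\eps\to0^+}\frac{\Psi_w(\eps)}{\Psi(\eps)}=\int_\Delta|w|^Q.
\]
\end{proposition}

\begin{proof}
The triangle $\Delta$ is the upper half of a null square of side $\sqrt2T$. Divide this square into $m^2$ squares of side $\ell=\sqrt2T/m$. Exactly $m$ of them are bisected by the line $t=0$. Call a square \emph{inner} if it is contained in $\Delta$.

Let $R\subset\Delta$ be any null square of side at most $\ell$, with center $z_R$. Apply Lemma \ref{lem:mult} with $\gamma=1$ to $w/w(z_R)-1$ on each time section of $R$. We find $\omega_m\to0$, independent of $R$, such that the covariance of $Z_{w\1_R}$ lies between $(1-\omega_m)^2$ and $(1+\omega_m)^2$ times that of $w(z_R)Z_{\1_R}$. By (G1), \eqref{scale} and \eqref{rv}, for large $m$,
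\begin{equation}\label{cell}
\begin{split}
(1-\omega_m)^Q|w(z_R)|^Q|R|&\le\liminf_{\eps\to0^+}\frac{\Psi_{w\1_R}(\eps)}{\Psi(\eps)}\\
&\le\limsup_{\eps\to0^+}\frac{\Psi_{w\1_R}(\eps)}{\Psi(\eps)}\le(1+\omega_m)^Q|w(z_R)|^Q|R|.
\end{split}
\end{equation}

\emph{Upper bound.} For a bisected square, the upper limit in \eqref{cell} is at most $C\ell^2$, by Lemma \ref{lem:low}(a) and Proposition \ref{prop:order}. So \eqref{glue2}, \eqref{negl} and \eqref{rv} give
\[
\limsup_{\eps\to0^+}\frac{\Psi_w(\eps)}{\Psi(\eps)}\le(1+3\delta)^Q\Big[(1+\omega_m)^Q\sum_{R\text{ inner}}|w(z_R)|^Q|R|+\frac Cm\Big].
\]
Let $m\to\infty$ and $\delta\to0$.

\emph{Lower bound.} Shrink each inner square about its center by the factor $1-\delta$, and call the new family $\mathcal R$. Its members are at mutual distance greater than $\rho=\delta\ell/2$. We claim that, as $r\to0^+$ with $m,\delta$ fixed,
\begin{equation}\label{dec}
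-\log\P\Big\{\max_{R\in\mathcal R}\|Z_{w\1_R}\|\le r\Big\}\ge\sum_{R\in\mathcal R}\Psi_{w\1_R}((1+\delta)r)-o(\Psi(r)).
\end{equation}
For $\beta=1$ this follows from independence. For $\beta<1$, split the representation
\[
|x|^{-\beta}=\beta(\beta+1)\int_0^\infty(v-|x|)_+\,v^{-\beta-2}\,\d v
\]
at $v=\rho$. Both parts are nonnegative covariance functions. The first vanishes for $|x|\ge\rho$, and the second is bounded and continuous. Accordingly we may write $Z_{w\1_R}=Z_R'+Z_R''$, where the families $Z'$ and $Z''$ are independent and the $Z_R'$ are independent of each other. By (G1), the probability in \eqref{dec} is at most $\prod_R\P\{\|Z_R'\|\le r\}$. Moreover,
\[
\P\{\|Z_R'\|\le r\}\,\P\{\|Z_R''\|\le\delta r\}\le\P\{\|Z_{w\1_R}\|\le(1+\delta)r\}.
\]
By Lemma \ref{lem:low}(c), the second factor on the left is $\exp(-O(r^{-4/3}))$. Since $Q>4/3$, this proves \eqref{dec}.

Combine \eqref{dec} for $r=(1+3\delta)\eps$ with \eqref{glue1} and \eqref{cell}. We obtain
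\[
\liminf_{\eps\to0^+}\frac{\Psi_w(\eps)}{\Psi(\eps)}\ge\Big(\frac{1-\omega_m}{(1+\delta)(1+3\delta)}\Big)^Q\sum_{R\in\mathcal R}|w(z_R)|^Q|R|.
\]
Again let $m\to\infty$ and $\delta\to0$.
\end{proof}

\section{Comparison with Gaussian fields}\label{s:comp}

The tool in this section combines two familiar ideas. One is the comparison of martingales through It\^o's formula and convexity, as in \cite{Hajek} and \cite[Section 3]{BK}. The other is the use of powers of Gaussian kernels as barriers for uniformly elliptic operators and martingales; see \cite{AT,LPS}. We prove the form we need, in which no constant depends on the dimension.

\begin{lemma}\label{lem:comp}
Let $X_t=\int_0^tU_r\,\d r+M_t$, $0\le t\le T$, take values in $\R^n$. Here $U$ is predictable and $M$ is a continuous local martingale with $M_0=0$ and $\d\langle M\rangle_t=A_t\,\d t$. Suppose that there are deterministic nonnegative definite matrices $\Gamma_t$, integrable in $t$, and constants $0<\lambda\le\Lambda$ and $B\ge0$ such that
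\[
\lambda^2\Gamma_t\le A_t\le\Lambda^2\Gamma_t,\qquad|U_t\cdot p|\le B(p\cdot\Gamma_tp)^{1/2}\quad(p\in\R^n).
\]
Let $Y$ be centered Gaussian with covariance $\int_0^T\Gamma_t\,\d t$, and let $K$ be a closed cube. For $0<\delta<1$ and $C_\delta=B^2T/(\delta\lambda^2)$,
\[
e^{-C_\delta}\,\P\{\Lambda Y\in K\}^{(1+\delta)\Lambda^2/\lambda^2}\le\P\{X_T\in K\}\le e^{C_\delta}\,\P\{\lambda Y\in K\}^{(1-\delta)\lambda^2/\Lambda^2}.
\]
\end{lemma}

\begin{proof}
Fix $r,\eta,\varsigma>0$, and let $K^r$ be the closed $r$-neighborhood of $K$. Define
\[
\Sigma_t=\eta I+\varsigma^2\int_t^T\Gamma_{t'}\,\d t',\qquad F(t,x)=\P\{x+\Sigma_t^{1/2}G\in K^r\}=e^{-V(t,x)}.
\]
The function $V$ is nonnegative and is a smooth function of $(\Sigma_t,x)$. By (G3) it is convex in $x$. Put $q^2=\nabla V\cdot\Gamma_t\nabla V$. The heat equation for $F$ reads
\[
\partial_tV=\tfrac12\varsigma^2\big(q^2-\tr(\Gamma_t\nabla^2V)\big)\qquad\text{for a.e. }t.
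\]
By It\^o's formula, for $\alpha>0$ the process $F(t,X_t)^\alpha$ has drift $\alpha F^\alpha J$, where
\[
J=\tfrac12\tr\big((\varsigma^2\Gamma_t-A_t)\nabla^2V\big)+\tfrac12\nabla V\cdot(\alpha A_t-\varsigma^2\Gamma_t)\nabla V-U_t\cdot\nabla V.
\]

First take $\varsigma=\lambda$ and $\alpha=(1-\delta)\lambda^2/\Lambda^2$. The trace is nonpositive by convexity, so
\[
\alpha J\le\alpha\big(-\tfrac12\delta\lambda^2q^2+Bq\big)\le C_\delta/T.
\]
Thus $e^{-C_\delta t/T}F(t,X_t)^\alpha$ is a bounded supermartingale, and
\[
\E[F(T,X_T)^\alpha]\le e^{C_\delta}F(0,0)^\alpha.
\]
As $\eta\to0$, we have $F(T,x)\to1$ for $x\in K$, and $\limsup F(0,0)\le\P\{\lambda Y\in K^r\}$. Letting $r\to0$ proves the upper bound.

Next take $\varsigma=\Lambda$ and $\alpha=(1+\delta)\Lambda^2/\lambda^2$. Now the trace is nonnegative, and
\[
\alpha J\ge\alpha\big(\tfrac12\delta\Lambda^2q^2-Bq\big)\ge-C_\delta/T.
\]
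Thus $e^{C_\delta t/T}F(t,X_t)^\alpha$ is a bounded submartingale, and
\[
\E[F(T,X_T)^\alpha]\ge e^{-C_\delta}F(0,0)^\alpha.
\]
As $\eta\to0$, we have $F(T,x)\to0$ for $x\notin K^r$, and $\liminf F(0,0)\ge\P\{\Lambda Y\in K\}$. Letting $r\to0$ proves the lower bound.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $w$ be a bounded Borel function supported in $\Delta$, and let $\mathsf a,\mathsf d$ be bounded predictable fields on $\Delta$. Suppose that almost surely, for all $t\le T$ and all bounded measurable $\varphi$ supported in $[t-T,T-t]$,
\begin{equation}\label{hyp}
\lambda\|\varphi\|_\cH\le\|\mathsf a(t,\cdot)\varphi\|_\cH\le\Lambda\|\varphi\|_\cH,\qquad\Big|\int\mathsf d(t,\cdot)\varphi\Big|\le B\|\varphi\|_\cH.
\end{equation}
Let $X$ be the continuous version of
\begin{equation}\label{X}
X(z)=\int_{\cC(z)}\mathsf dw\,\d r\,\d y+\int_{\cC(z)}\mathsf aw\,\d W.
\end{equation}
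Then, for all $\eps>0$ and $0<\delta<1$,
\[
(1-\delta)\frac{\lambda^2}{\Lambda^2}\Psi_w\Big(\frac\eps\lambda\Big)-C_\delta\le-\log\P\{\|X\|_\Delta\le\eps\}\le(1+\delta)\frac{\Lambda^2}{\lambda^2}\Psi_w\Big(\frac\eps\Lambda\Big)+C_\delta.
\]
\end{proposition}

\begin{proof}
Fix $z_1,\dots,z_n\in\Delta$. Truncating the integrals that define $X(z_i)$ at time $t$ gives a semimartingale in $\R^n$ with terminal value $(X(z_i))_i$. For $p\in\R^n$, let $\varphi_t$ be the section at time $t$ of $w\sum_ip_i\1_{\cC(z_i)}$. In the notation of Lemma \ref{lem:comp},
\[
p\cdot A_tp=\|\mathsf a(t,\cdot)\varphi_t\|_\cH^2,\qquad U_t\cdot p=\int\mathsf d(t,\cdot)\varphi_t.
\]
Define $\Gamma_t$ by $p\cdot\Gamma_tp=\|\varphi_t\|_\cH^2$. Then \eqref{hyp} gives the hypotheses of the lemma, and $Y$ has the law of $(Z_w(z_i))_i$. Apply the lemma with $K=[-\eps,\eps]^n$, and let the set of points increase to a dense subset of $\Delta$.
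\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:rough}}\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $X=u-g$ and $w=\frac12\sigma(g)\1_\Delta$, and write $\Box=\partial_t^2-\partial_x^2$. By \eqref{mild} and d'Alembert's formula for $g$, the field $X$ satisfies \eqref{X} on $\Delta$ with
\[
\mathsf a=1+\frac{\sigma(u)-\sigma(g)}{\sigma(g)},\qquad\mathsf d=\frac{b(g)-\Box g}{\sigma(g)}+\frac{b(u)-b(g)}{\sigma(g)}.
\]
We modify these coefficients after a stopping time so that \eqref{hyp} holds with $\lambda$ and $\Lambda$ close to $1$. The choice of exponents rests on the inequality
\[
\frac sH\Big(1+\frac Q2\Big)=\frac{(1-\beta)(5-\beta)}{(2-\beta)(3-\beta)}=1-\frac{1+\beta}{(2-\beta)(3-\beta)}<1.
\]
It allows us to fix $\gamma,\nu,\theta$ with
\begin{equation}\label{exps}
s<\gamma<H,\qquad\nu>Q/2,\qquad s/\gamma<\theta<1/(1+\nu).
\end{equation}

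Let $S_t$ and $N_t$ be the supremum norm and the $\gamma$-H\"older seminorm of $X$ on $\Delta\cap([0,t]\times\R)$. They are adapted and vanish at $t=0$. They are continuous in $t$, because $X$ is H\"older continuous of some order greater than $\gamma$. For $\eps<1$, put
\[
\tau=\inf\{t\le T:S_t\ge2\eps\ \text{ or }\ N_t\ge\eps^{-\nu}\},\qquad\inf\emptyset=\infty.
\]
Let $(\tilde{\mathsf a},\tilde{\mathsf d})$ equal $(\mathsf a,\mathsf d)$ for $t\le\tau$ and $(1,0)$ for $t>\tau$. These fields are predictable and bounded uniformly in $\eps$. Define $\tilde X$ from them by \eqref{X}, so that $\tilde X=X$ up to time $\tau$.

Suppose that $[\tilde X]_\gamma<\eps^{-\nu}$. If $\tau=\infty$, then $X=\tilde X$ on $\Delta$. Otherwise $S_\tau=2\eps$, and both $\|X\|_\Delta$ and $\|\tilde X\|_\Delta$ exceed $\eps$. It follows from \eqref{tail} that
\begin{equation}\label{loc}
\big|\P\{\|X\|_\Delta\le\eps\}-\P\{\|\tilde X\|_\Delta\le\eps\}\big|\le C\exp(-c\eps^{-2\nu}).
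\end{equation}

We now check \eqref{hyp} for $(\tilde{\mathsf a},\tilde{\mathsf d})$. Consider a time section of $\Delta$ with $t\le\tau$. There, both $\mathsf a-1$ and the second term of $\mathsf d$ have supremum norm at most $C\eps$ and $\gamma$-H\"older seminorm at most $C\eps^{-\nu}$. Lemma \ref{lem:mult} applies to them with $M\le C\eps^{1-\theta(1+\nu)}$, which tends to zero by \eqref{exps}. The first term of $\mathsf d$ is a fixed Lipschitz function, to which the lemma applies with $M\le C$. Hence, for fixed $\delta\in(0,1)$ and all small $\eps$, condition \eqref{hyp} holds with $\lambda=1-\delta$, $\Lambda=1+\delta$ and a constant $B$ independent of $\eps$.

By Proposition \ref{prop:comp}, Proposition \ref{prop:weight} and \eqref{rv}, all limit points of
\[
\frac{-\log\P\{\|\tilde X\|_\Delta\le\eps\}}{\Psi(\eps)}
\]
lie between
\[
\frac{(1-\delta)^{3+Q}}{(1+\delta)^2}\int_\Delta|w|^Q\qquad\text{and}\qquad\frac{(1+\delta)^{3+Q}}{(1-\delta)^2}\int_\Delta|w|^Q.
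\]
Since $\delta$ is arbitrary, the ratio converges to $\int_\Delta|w|^Q$. Finally, $2\nu>Q$ implies $\Psi(\eps)=o(\eps^{-2\nu})$. The right side of \eqref{loc} is therefore negligible compared with $\P\{\|\tilde X\|_\Delta\le\eps\}$, and the same limit holds for $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rough}}

\begin{proof}
For $\beta=1$, the norm of $\cH$ is the $L^2$ norm. Thus \eqref{hyp} holds with the given $\lambda,\Lambda$, and with $B$ equal to $\sqrt{2T}$ times the bound on $|\mathsf d|$. Apply Proposition \ref{prop:comp} with $w=\frac12\1_\Delta$. By Proposition \ref{prop:weight} and \eqref{rv},
\[
\lim_{\eps\to0^+}\frac{\Psi_w(\eps/r)}{\Psi(\eps)}=\frac{r^2T^2}4\qquad(r>0).
\]
Use this for $r=\lambda$ and $r=\Lambda$, and let $\delta\to0$.
\end{proof}

\end{document}
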